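\documentclass[a4paper,11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{defi}{Definition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[defi]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\D}{{\rm div}\,}
\newcommand{\curl}{{\rm curl}\,}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\allowdisplaybreaks

\title{\textsc{Global Well-Posedness of the 2D Euler-Chemotaxis System with Logistic or Weaker Damping}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the 2D Euler equations coupled by gravity to a chemotaxis system. Cobb recently proved global well-posedness for large critical data when the micro-organism density is subject to cubic damping. We lower the damping exponent. If the chemical is consumed, all solutions are global under the Verhulst law $an-\mu n^2$, for every $\mu>0$. If it is produced, any exponent $q>2$ suffices. With consumption and $3/2<q<2$, we obtain global solutions when $\|c_0\|_{L^\infty}<2\pi/\sqrt{2-q}$, and with no damping at all when $\|c_0\|_{L^\infty}<\sqrt2\,\pi$.

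We also enlarge the class of data: the initial density need not be square integrable, and the space $\dot B^0_{\infty,2}$ for the concentration is replaced by $\dot B^0_{\infty,\infty}$.

The main estimate comes from a functional which is concave in the density and whose evolution does not involve the velocity. It places the vorticity above critical regularity before the free energy is used.
\end{abstract}

{\footnotesize\textbf{Key words:} Chemotaxis, Euler equations, Logistic source, Yudovich solutions, Critical spaces

\textbf{2020 Mathematics Subject Classification:} 35Q92 (main), 35Q31, 76B03, 92C17}

\section{Introduction}

This article deals with global existence and uniqueness, on the plane $\R^2$, for the system
\begin{equation}\label{EC}
\begin{cases}
\partial_tu+(u\cdot\nabla)u+\nabla P=ng\\
\partial_tn-\Delta n+u\cdot\nabla n+\D(n\nabla c)=f(n)\\
\partial_tc-\Delta c+u\cdot\nabla c+\sigma nc=0\\
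\D(u)=0.
\end{cases}
\end{equation}
Here $n\ge0$ is a density of micro-organisms, which swim up the gradient of a chemical concentration $c\ge0$ and reproduce at the rate $f(n)$. They consume the chemical if $\sigma=1$ and produce it if $\sigma=-1$. The surrounding ideal fluid has velocity $u$ and pressure $P$, and $g=(0,-1)$ is gravity. The vorticity $\omega=\partial_1u_2-\partial_2u_1$ solves
\begin{equation}\label{vort}
\partial_t\omega+u\cdot\nabla\omega=-\partial_1n.
\end{equation}
We first review earlier work, then fix our assumptions, state the results and outline the proof.

\subsubsection*{AI Statement}
This article, including its proofs, was written by an AI model.

\subsection{Context on Chemotaxis}

\subsubsection{Viscous Fluids}

For a viscous fluid, with $\sigma=1$ and $f=0$, the 2D problem is globally well-posed for large data \cite{W12,ZZ}. The proofs rest on the free energy $\int n\log n+2|\nabla\sqrt c|^2$ of Duan, Lorz and Markowich \cite{DLM}. Transport creates an error term involving $\nabla u$ in the free energy balance, and viscosity is what controls it. Shi, Wang and Yang \cite{SWY} have recently obtained large data regularity for the 3D Stokes coupling as well.

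\subsubsection{Ideal Fluids}

Without viscosity, $\nabla u$ has to be estimated from \eqref{vort}, at the price of a full derivative of $n$. We know of two kinds of global results for \eqref{EC}.

The first assumes that the concentration is small. For $\sigma=1$ and $f=0$, Na \cite{Na} constructs global smooth solutions under a condition on $\|c_0\|_{L^\infty}$ taken from Chae, Kang and Lee \cite{CKL}, whose threshold is below $1/24$. Hou \cite{Hou} treats bounded domains, with the threshold $1/48$.

The second allows large data, but assumes cubic damping. Following work of Liu and Zhang on more regular data (see the account in \cite{Cobb}), Cobb \cite[Theorem 1]{Cobb} proves global well-posedness for $f(n)=n-n^3$, $\sigma=\pm1$ and
\begin{equation}\label{CobbData}
n_0\in L^1\cap L^2\cap\dot B^{-1}_{\infty,1},\qquad c_0\in L^2\cap\dot B^0_{\infty,2},\qquad u_0\in L^2,\quad\omega_0\in L^{6/5}\cap L^\infty.
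\end{equation}
This is the theorem we improve.

\subsection{Our Problem: Weaker Damping and Rougher Data}

Throughout, $f\in C^1([0,\infty))$ satisfies, for some $\kappa>0$,
\begin{equation}\label{F}
f(0)=0,\qquad-\kappa(1+z^2)\le f'(z)\le\kappa\quad\text{for }z\ge0.
\end{equation}
The strength of the damping is measured by the exponent
\[
q:=\sup\big\{\beta\ge1:\ \text{there is a $C$ such that } f(z)\le Cz-z^\beta\text{ for all }z\ge0\big\}.
\]
Thus $q=1$ for $f=0$, and $q=k$ for $f(z)=az-\mu z^k$ with $a\in\R$, $\mu>0$ and $1<k\le3$. The sub-logistic laws $az-\mu z^2/\log^N(e+z)$ have $q=2$ for every $N$.

We use the heat flow form of the Besov norms \cite[Theorem 2.34]{BCD},
\[
\|h\|_{\dot B^{-1}_{\infty,1}}=\int_0^\infty t^{-1/2}\|e^{t\Delta}h\|_{L^\infty}\dt,\qquad
\|h\|_{\dot B^0_{\infty,\infty}}=\sup_{t>0}t^{1/2}\|\nabla e^{t\Delta}h\|_{L^\infty}.
\]
Let $\mc X$ be the set of data with $n_0,c_0\ge0$, $\D(u_0)=0$ and
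\[
\|(n_0,c_0,u_0)\|_{\mc X}:=\|n_0\|_{L^1\cap\dot B^{-1}_{\infty,1}}+\|c_0\|_{L^2\cap\dot B^0_{\infty,\infty}}+\|u_0\|_{L^2}+\|\omega_0\|_{L^2\cap L^\infty}<\infty.
\]

\begin{defi}\label{d:sol}
A \emph{solution} on $[0,T]$ is a triple $(n,c,u)\in C([0,T];L^1\times L^2\times L^2)$ with $n,c\ge0$, which satisfies \eqref{EC} in the sense of distributions on $(0,T)\times\R^2$, and for which
\begin{equation}\label{class}
\sup_{0<t\le T}\Big(\|\omega(t)\|_{L^2\cap L^\infty}+\sqrt t\,\|n(t)\|_{L^\infty}+\sqrt t\,\|\nabla c(t)\|_{L^\infty}\Big)<\infty.
\end{equation}
A solution on $[0,T)$ is a solution on $[0,T']$ for all $T'<T$. It is \emph{global} if $T=\infty$.
\end{defi}

\subsection{Main Results}

\begin{thm}\label{t:main}
Let $f$ satisfy \eqref{F} and let $(n_0,c_0,u_0)\in\mc X$ have norm at most $R$. Assume one of the following:
\begin{enumerate}[(a)]
\item $\sigma=1$ and $q\ge2$;
\item $\sigma=-1$ and $q>2$;
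\item $\sigma=1$, $\frac32<q<2$ and $\|c_0\|_{L^\infty}\le A$, where $0<A<2\pi/\sqrt{2-q}$;
\item $\sigma=1$ and $\|c_0\|_{L^\infty}\le A$, where $0<A<\sqrt2\,\pi$. Here $f=0$ is allowed.
\end{enumerate}
Then:
\begin{enumerate}[(i)]
\item System \eqref{EC} has a unique global solution with these data.
\item For every $T>0$, the quantity \eqref{class} and $\|\nabla n\|_{L^1_T(L^2\cap L^\infty)}$ are bounded in terms of $f$, $T$, $R$ and, in cases (c) and (d), $A$.
\item If a sequence of data satisfies the same assumptions and converges to $(n_0,c_0,u_0)$ in $L^1\times L^2\times L^2$, then the solutions converge in $L^1\times H^1\times L^2$ at every time $t>0$.
\end{enumerate}
\end{thm}

\begin{rmk}
Cases (a) and (b) contain the cubic law and involve no smallness. Case (a) covers the Verhulst law with arbitrarily small $\mu>0$, as well as the sub-logistic laws above. For data of finite mass, case (d) raises the threshold for the undamped system to $\sqrt2\,\pi\approx4.44$.
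\end{rmk}

\begin{rmk}
The theorem is new for the cubic law too, because $\mc X$ is strictly larger than the class \eqref{CobbData}. It contains $n_0=|x_1|^{-3/4}\mathbf 1_{|x|<1}\notin L^2$ and $c_0=\mathbf 1_{|x|<1}\notin\dot B^0_{\infty,2}$. In particular the condition $c_0\in\dot B^0_{\infty,2}$, which \cite{Cobb} suggests is optimal, is not needed for well-posedness. On the other hand, our continuity statement is qualitative, whereas \cite{Cobb} gives explicit moduli in the smaller class.
\end{rmk}

One would like to remove the bound on $c_0$ in (d) altogether. We do not achieve this, and we do not settle the case $\sigma=-1$, $q=2$ either. For arbitrary $c_0$ and no assumption on $q$, we prove the following.

\begin{thm}\label{t:large}
Let $\sigma=1$ and let $f$ satisfy \eqref{F}. Every datum in $\mc X$ gives rise to a unique maximal solution, defined on an interval $[0,T^*)$.
\begin{enumerate}[(i)]
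\item If $T^*<\infty$, then $T^*\le C_0\|c_0\|_{L^2}^2$ with an absolute constant $C_0$, and $\|u(t)\|_{L^\gamma}$ is unbounded as $t\to T^*$ for every $2<\gamma<\infty$.
\item For every $R$ there is a $\delta=\delta(f,R)>0$ such that $T^*=\infty$ whenever the data have norm at most $R$ and $\|n_0\|_{L^1}\le\delta$.
\end{enumerate}
\end{thm}

\subsection{Sketch of Proof}

We keep the strategy of \cite{Cobb}: first prove $\nabla n\in L^1_T(L^r)$ for some $r>1$ (in our case, up to a term in $L^1_T(L^2)$), so that \eqref{vort} puts $u$ above its critical space $L^\infty_T(L^2)$. In \cite{Cobb} this comes from maximal regularity applied to the flux $n(u+\nabla c)$, with $n\in L^3$ and $u,\nabla c\in L^2$. With quadratic damping that argument only places the flux in $L^1$, and with weaker damping it gives nothing.

We use instead the functional
\begin{equation}\label{func}
\int(1+n)^p\cos^{1-p}\big(\lambda(c-c_*)\big),\qquad0<p<1,
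\end{equation}
suitably renormalized at infinity. Transport leaves it unchanged. When $\lambda^2>p/4$, diffusion and chemotaxis together make it increase, which yields
\[
\iint(1+n)^{p-2}|\nabla n|^2\le C.
\]
The cosine has to stay positive on the range of $c$, and for any bounded $c$ this can be arranged by taking $p$ small. If in addition $n\in L^\beta_{t,x}$ with
\begin{equation}\label{numerology}
p+\beta>2,
\end{equation}
H\"older's inequality gives the desired $r>1$. Damping provides any $\beta<q$, so every $p>0$ works when $q\ge2$. Without damping, Sobolev's inequality provides $\beta=1+p$, so we need $p>1/2$. This is where the thresholds in Theorem \ref{t:main} come from. The free energy then bounds $\Delta c$ in $L^2_{t,x}$, and the rest is parabolic regularity.

Several ingredients have precedents. Functionals $\int n^p\varphi(c)$ with $p>1$ were used for small concentrations by Tao \cite{Tao} and in \cite{CKL}. Trigonometric weights appear in \cite{BK}, and the weight $\cos^{1-p}c$ with $p>1$ in \cite{SWY}. Winkler's estimate of $\nabla\log(1+n)$ \cite{W15} corresponds to $p=0$, and coupled functionals with $p<1$ serve to build generalized solutions in \cite{LW}. What we add is the use of \eqref{func} with $p<1$ to control the vorticity through \eqref{numerology}. The free energy is that of \cite{DLM,W12}, with $1+c$ in place of $c$ as in \cite{SWY}, so that no positivity is needed.

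Rough data raise a separate issue. We only know that $|\nabla c|\le Bt^{-1/2}$ with a large $B$, so chemotaxis cannot be treated as a perturbation near $t=0$. We include it in the linear operator. Such a drift moves mass by $O(\sqrt t)$, as diffusion does, and so the propagator still obeys a pointwise bound of heat kernel type.

\subsubsection*{Summary of the Article}

The global estimates are proved in Section \ref{s:global}. Section \ref{s:initial} studies a decoupled system near the initial time, and Section \ref{s:stab} proves its stability. Both theorems are deduced in Section \ref{s:exist}. Linear tools are collected in the appendix.

\subsubsection*{Notation and Conventions}

We write $\|\cdot\|_k$ for the norm of $L^k(\R^2)$, $L^k_T(Y)$ for $L^k(0,T;Y)$, and $\iint$ for the integral over $(0,T)\times\R^2$. The H\"older space $C^{1/2}$ is non-homogeneous. We set
\[
b=u+\nabla c,\qquad E_t(x)=t^{-1}e^{-|x|/\sqrt t}.
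\]
The relation $U\lesssim V$ means $U\le CV$. Constants may always depend on $f$, and their other dependencies are given in each section.

\section{Global Estimates}\label{s:global}

A solution on $[0,T)$ is called \emph{regular} if, for all $T'<T$, both $n$ and $c$ belong to $L^\infty_{T'}(W^{1,\infty})\cap L^2_{T'}(H^2)$ and have time derivatives in $L^2_{T'}(L^2)$. This is enough for the computations below. We will see in Section \ref{s:exist} that every solution is regular after any positive time. Set
\[
\mc B(t)=\|n(t)\|_{L^1\cap W^{1,\infty}}+\|c(t)\|_{H^1\cap W^{1,\infty}}+\|u(t)\|_2+\|\omega(t)\|_{L^2\cap L^\infty}.
\]
In this section $(n,c,u)$ is a regular solution on $[0,T)$ with $T<\infty$, and either $\sigma=1$ or $q>2$. Constants depend on upper bounds for $T$ and $\mc B(0)$, and on the parameters and bounds named in the hypotheses.

\begin{thm}\label{t:apriori}
In each of the cases (a)--(d), we have $\sup_{t<T}\mc B(t)+\|\nabla n\|_{L^2_T(L^2)}\le C$.
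\end{thm}

\subsection{Basic Estimates}

\begin{prop}\label{p:basic}
We have
\[
\|n\|_{L^\infty_T(L^1)}+\|f(n)\|_{L^1_T(L^1)}+\|c\|_{L^\infty_T(L^2\cap L^\infty)}\le C,
\]
and $\iint n^\beta\le C(\beta)$ for $1\le\beta<q$. If $\sigma=1$, then $\|c(t)\|_\infty\le\|c(0)\|_\infty$.
\end{prop}

\begin{proof}
The mass balance is $\ddt\int n=\int f(n)$. The bounds on $n$ and $f(n)$ follow from it and from the inequalities $f(z)\le\kappa z$, $|f(z)|\le2\kappa z-f(z)$ and $z^\beta\le Cz-f(z)$.

If $\sigma=1$, the maximum principle bounds $c$. If $\sigma=-1$, fix $2<\beta<q$. Proposition \ref{p:Nash} gives
\[
\|c(t)\|_\infty\le\|c(0)\|_\infty+C\int_0^t(t-s)^{-1/\beta}\|n\|_\beta\|c\|_\infty\ds.
\]
Since $\beta>2$, the kernel lies in $L^{\beta/(\beta-1)}(0,T)$. Hence $\|c(t)\|_\infty^\beta\lesssim1+\int_0^t\|n\|_\beta^\beta\|c\|_\infty^\beta\ds$, and Gr\"onwall's lemma applies. In both cases, $\frac12\ddt\|c\|_2^2\le\|c\|_\infty^2\|n\|_1$ gives the $L^2$ bound.
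\end{proof}

\subsection{A Density Estimate Independent of the Velocity}

\begin{prop}\label{p:concave}
Let $0<p<1$ and $A>0$, and suppose that $0\le c\le A$ on $[0,T)\times\R^2$. Assume either
\[
\text{\rm(I)}\quad\sigma=1\text{ and }pA^2<\pi^2,\qquad\text{or}\qquad\text{\rm(II)}\quad1+p<q\text{ and }pA^2<4\pi^2.
\]
Then
\[
\iint(1+n)^{p-2}|\nabla n|^2+\iint n^{1+p}\le C.
\]
\end{prop}

\begin{proof}
\textbf{STEP 1: The weight.} Set $c_*=0$ in case (I) and $c_*=A/2$ in case (II). In both cases we can choose $\lambda>\sqrt p/2$ such that $\lambda|c-c_*|<\pi/2$ for all $c\in[0,A]$. Define
\[
\psi(c)=\cos\big(\lambda(c-c_*)\big),\qquad\varphi=\psi^{1-p},\qquad a=\psi'/\psi.
\]
On $[0,A]$, the function $\psi$ has a positive lower bound and $a$ is bounded. From $\psi''=-\lambda^2\psi$ we get
\[
\varphi'=(1-p)a\varphi,\qquad\varphi''=-(1-p)(\lambda^2+pa^2)\varphi.
\]
Let $\Phi(n,c)=(1+n)^p\varphi(c)-\varphi(0)-\varphi'(0)c$. Then $|\Phi|\lesssim n+c^2$, so $\int\Phi(n,c)$ is bounded on $[0,T)$ by Proposition \ref{p:basic}.

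\step{STEP 2: The identity.} The transport terms integrate to zero, and so
\begin{equation}\label{ident}
\ddt\int\Phi=\int Q+\int\Phi_nf(n)-\sigma\int\Phi_c\,nc,
\end{equation}
where
\begin{align*}
Q&=-\nabla\Phi_n\cdot(\nabla n-n\nabla c)-\nabla\Phi_c\cdot\nabla c\\
&=-\Phi_{nn}|\nabla n|^2-(2\Phi_{nc}-n\Phi_{nn})\nabla n\cdot\nabla c-(\Phi_{cc}-n\Phi_{nc})|\nabla c|^2.
\end{align*}
To justify \eqref{ident}, apply the chain rule in $L^2$ to $\Phi-p\varphi(0)n$, which vanishes to second order at the origin, and add the mass balance. Now put
\[
W=p(1-p)(1+n)^p\varphi(c),\qquad\xi=\frac{\nabla n}{1+n},\qquad\theta=\frac n{1+n}\in[0,1).
\]
We have $\Phi_{nn}=-W/(1+n)^2$, $\Phi_{nc}=aW/(1+n)$ and $\Phi_{cc}=-(\lambda^2/p+a^2)W$. Therefore
\begin{align*}
\frac QW&=|\xi|^2-(2a+\theta)\,\xi\cdot\nabla c+\Big(\frac{\lambda^2}p+a^2+a\theta\Big)|\nabla c|^2\\
&=\Big|\xi-\Big(a+\frac\theta2\Big)\nabla c\Big|^2+\Big(\frac{\lambda^2}p-\frac{\theta^2}4\Big)|\nabla c|^2.
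\end{align*}
As $\lambda^2/p>1/4$ and $a$ is bounded, it follows that $(1+n)^{p-2}|\nabla n|^2\lesssim Q$.

\step{STEP 3: The source terms.} Since $|\Phi_n|\le1$, the term $\Phi_nf(n)$ is bounded in $L^1_T(L^1)$. In case (I) we have $\varphi'(0)=0$ and $\varphi'\le0$, so $-\sigma\Phi_c\,nc\ge0$. In case (II) we have $|\Phi_c\,nc|\lesssim n+n^{1+p}$, which is bounded in $L^1_T(L^1)$ because $1+p<q$. In both cases, integrating \eqref{ident} in time gives $\iint Q\le C$. This is the first bound.

For the second, apply the Sobolev inequality $\|w\|_2\lesssim\|\nabla w\|_1$ to $w=(n^{(1+p)/2}-1)_+$:
\[
\|w\|_2^2\lesssim\Big(\int_{\{n>1\}}n^{\frac{p-1}2}|\nabla n|\Big)^2\lesssim\|n\|_1\int(1+n)^{p-2}|\nabla n|^2.
\]
We conclude with $n^{1+p}\lesssim n+w^2$.
\end{proof}

\subsection{Velocity Estimates Above Critical Regularity}

\begin{prop}\label{p:velocity}
In each of the cases (a)--(d), there is a $\gamma\in(2,\infty)$ such that $\|u\|_{L^\infty_T(L^\gamma)}\le C$.
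\end{prop}

\begin{proof}
\textbf{STEP 1: Choice of exponents.} In case (d), choose $p\in(\frac12,1)$ with $pA^2<\pi^2$ and set $\beta=1+p$. Then (I) holds.

In cases (a) and (b), let $A$ be the bound on $c$ given by Proposition \ref{p:basic}. In cases (a), (b) and (c) we can then choose $p\in(0,\frac12)$ with $p>2-q$ and $pA^2<4\pi^2$. Take $\beta\in(2-p,q)$. Since $1+p<2-p<q$, condition (II) holds.

In all cases, Proposition \ref{p:concave} applies, $\iint n^\beta\le C$, and $p+\beta>2$. Define $\gamma\in(2,\infty)$ and $r\in(1,2)$ by
\[
\frac1\gamma=\frac{2-p}{2\beta},\qquad\frac1r=\frac12+\frac1\gamma.
\]

\step{STEP 2: Vorticity.} The function $G=(1+n)^{p/2-1}|\nabla n|$ is bounded in $L^2_T(L^2)$. We have $|\nabla n|\lesssim G$ where $n\le1$, and $|\nabla n|\lesssim n^{1-p/2}G$ where $n>1$. As $n^{1-p/2}$ is bounded in $L^\gamma_T(L^\gamma)$,
\[
\|\mathbf 1_{n\le1}\nabla n\|_{L^2_T(L^2)}+\|\mathbf 1_{n>1}\nabla n\|_{L^r_T(L^r)}\le C.
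\]
Integrating \eqref{vort} along the measure preserving flow of $u$ (Proposition \ref{p:Yud}), we find that $\omega$ is bounded in $L^\infty_T(L^2+L^r)$.

\step{STEP 3: Velocity.} Sobolev's inequality and $|\{n>1\}|\le\|n\|_1$ give
\[
\|n\|_2\le\|\min(n,1)\|_2+\|(n-1)_+\|_2\lesssim1+\|\mathbf 1_{n>1}\nabla n\|_1\lesssim1+\|\mathbf 1_{n>1}\nabla n\|_r.
\]
So $n$ is bounded in $L^1_T(L^2)$, and the energy inequality bounds $u$ in $L^\infty_T(L^2)$. Finally, $u=(1-\Delta)^{-1}(u-\nabla^\perp\omega)$ is bounded in $H^1+W^{1,r}\subset L^\gamma$.
\end{proof}

\subsection{Second Derivatives of the Concentration}

The next two propositions do not use (a)--(d).

\begin{prop}\label{p:free}
If $u$ is bounded in $L^\infty_T(L^\gamma)$ for some $2<\gamma<\infty$, then
\[
\|\nabla c\|_{L^\infty_T(L^2)}+\|\Delta c\|_{L^2_T(L^2)}\le C.
\]
\end{prop}

\begin{proof}
For any $v$ with $\nabla v\in H^1$ and any $\epsilon>0$, the Gagliardo-Nirenberg and Young inequalities give
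\begin{equation}\label{conv}
\Big|\int(u\cdot\nabla v)\Delta v\Big|\le C\|u\|_\gamma\|\nabla v\|_2^{1-2/\gamma}\|\Delta v\|_2^{1+2/\gamma}\le\epsilon\|\Delta v\|_2^2+C(\epsilon)\|\nabla v\|_2^2.
\end{equation}
If $q>2$, then $nc$ is bounded in $L^2_T(L^2)$. It is then enough to test the $c$ equation with $-\Delta c$ and use \eqref{conv} with $v=c$. We may therefore assume that $\sigma=1$.

\step{STEP 1: Free energy balance.} The function $v=\sqrt{1+c}$ satisfies $1\le v\le C$ and
\[
\partial_tv+u\cdot\nabla v=\Delta v+\frac{|\nabla v|^2}v-\frac n2\Big(v-\frac1v\Big).
\]
Set $\mc D=\int(\Delta v)^2+\int v^{-1}|\nabla v|^2\Delta v$. Testing with $-4\Delta v$ gives
\[
2\ddt\|\nabla v\|_2^2+4\mc D+2\int n\Big(1+\frac1{v^2}\Big)|\nabla v|^2=4\int(u\cdot\nabla v)\Delta v-2\int\Big(v-\frac1v\Big)\nabla n\cdot\nabla v.
\]
With $h(n)=(1+n)\log(1+n)-n\in[0,n^2]$, testing the $n$ equation with $\log(1+n)$ gives
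\[
\ddt\int h(n)+\int\frac{|\nabla n|^2}{1+n}\le2\int\frac{nv}{1+n}\nabla n\cdot\nabla v+\kappa\int\big(h(n)+n\big).
\]
The two terms containing $\nabla n\cdot\nabla v$ add up to
\[
2\int\Big(\frac1v-\frac v{1+n}\Big)\nabla n\cdot\nabla v\le\int\frac{|\nabla n|^2}{1+n}+\int\Big(\frac{1+n}{v^2}+v^2\Big)|\nabla v|^2.
\]
Hence $\mc F=\int h(n)+2\|\nabla v\|_2^2$ satisfies
\begin{equation}\label{FE}
\mc F'+4\mc D\le4\int(u\cdot\nabla v)\Delta v+C(1+\mc F).
\end{equation}

\step{STEP 2: Coercivity.} We argue as in \cite[Lemma 3.3]{W12}. Let
\[
Z=\nabla^2v-\frac{\nabla v\otimes\nabla v}v,\quad I=\int\frac{|\nabla v|^4}{v^2},\quad J_1=\int\frac{|\nabla v|^2\Delta v}v,\quad J_2=\int\frac{\nabla^2v:\nabla v\otimes\nabla v}v.
\]
Integrating $\D(v^{-1}|\nabla v|^2\nabla v)$ gives $I=J_1+2J_2$. Therefore $\|Z\|_2^2=\|\Delta v\|_2^2-2J_2+I=\mc D$, and
\[
2I=3I-J_1-2J_2=-\int Z:\frac{|\nabla v|^2\,{\rm Id}+2\nabla v\otimes\nabla v}v\le\sqrt{10}\,\|Z\|_2\,I^{1/2}.
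\]
Thus $I\le\frac52\mc D$, and $\|\Delta v\|_2^2=\|\nabla^2v\|_2^2\le2\mc D+2I\le7\mc D$. We can now use \eqref{conv} in \eqref{FE}, and Gr\"onwall's lemma bounds $\sup\mc F$ and $\int_0^T\mc D$. The result follows, since $\nabla c=2v\nabla v$ and $\Delta c=2v\Delta v+2|\nabla v|^2$.
\end{proof}

\subsection{Final Bounds for the Density and the Vorticity}

\begin{prop}\label{p:final}
Under the assumption of Proposition \ref{p:free}, we have $\sup_{t<T}\mc B(t)\le C$ and
\begin{equation}\label{linearL2}
\|n\|_{L^\infty_T(L^2)}+\|\nabla n\|_{L^2_T(L^2)}\le C\|n(0)\|_2.
\end{equation}
\end{prop}

\begin{proof}
\textbf{STEP 1: Lebesgue norms.} Let $k\in\{2,8\}$ and $w=n^{k/2}$. Testing the $n$ equation with $kn^{k-1}$ gives
\[
\ddt\|w\|_2^2+2\|\nabla w\|_2^2\le(k-1)\|\Delta c\|_2\|w\|_4^2+k\kappa\|w\|_2^2\le\|\nabla w\|_2^2+C\big(1+\|\Delta c\|_2^2\big)\|w\|_2^2,
\]
where we used $\|w\|_4^2\lesssim\|w\|_2\|\nabla w\|_2$. This proves \eqref{linearL2} and bounds $n$ in $L^\infty_T(L^8)$. By \eqref{vort} and the energy inequality, $u$ is bounded in $L^\infty_T(H^1)\subset L^\infty_T(L^8)$.

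\step{STEP 2: Uniform norms.} We apply Duhamel's formula, \eqref{heat} and the singular Gr\"onwall lemma three times. First,
\[
\|\nabla c(t)\|_\infty\lesssim1+\int_0^t(t-s)^{-5/8}\big(\|u\|_8\|\nabla c\|_\infty+\|n\|_8\big)\ds,
\]
so $\nabla c$ is bounded, and $b=u+\nabla c$ is bounded in $L^\infty_T(L^8)$. Second, since $n\ge0$ and $f(n)\le\kappa n$,
\[
\|n(t)\|_\infty\lesssim1+\int_0^t\big((t-s)^{-5/8}\|b\|_8+1\big)\|n\|_\infty\ds,
\]
so $n$ is bounded. Third, write $c=e^{t\Delta}c(0)+c^\sharp$. We have $\|\Delta e^{t\Delta}c(0)\|_\infty\lesssim t^{-1/2}$, and maximal regularity bounds $\Delta c^\sharp$ in $L^8_T(L^8)$. From $(\partial_t-\Delta)n=-b\cdot\nabla n-n\Delta c+f(n)$ we obtain
\[
\|\nabla n(t)\|_\infty\lesssim1+\int_0^t(t-s)^{-1/2}s^{-1/2}\ds+\int_0^t(t-s)^{-5/8}\big(\|\nabla n\|_\infty+\|\Delta c^\sharp\|_8\big)\ds.
\]
As $t^{-5/8}\in L^{8/7}(0,T)$, this bounds $\nabla n$. Then \eqref{vort} bounds $\|\omega\|_\infty$.
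\end{proof}

Theorem \ref{t:apriori} follows from Propositions \ref{p:velocity} and \ref{p:final}.

\section{Estimates Near the Initial Time}\label{s:initial}

In this section and the next, $\sigma=\pm1$, only \eqref{F} is assumed on $f$, the data have norm at most $R$ in $\mc X$, and $T\le1$. Constants may depend on $R$.

Let $m(t)=\|e^{t\Delta}n_0\|_\infty$. This function is non-increasing, so
\begin{equation}\label{m}
\int_0^\infty t^{-1/2}m(t)\dt\le R,\qquad m(t)\le Rt^{-1/2},\qquad\int_0^\infty m(t)^2\dt\le R^2.
\end{equation}
The inequality $E_1(x-y)\ge e^{-|y|}E_1(x)$ and scaling give $E_t\lesssim e^{t\Delta}E_t$. Since $n_0\ge0$, we deduce that $\|E_t*n_0\|_\infty\lesssim m(t)$.

Let $\mc K(M,T)$ be the set of functions $\bar n\ge0$ on $(0,T]\times\R^2$ with
\[
\sup_{0<t\le T}\big(\|\bar n(t)\|_1+\sqrt t\,\|\bar n(t)\|_\infty\big)+\|\nabla\bar n\|_{L^1_T(L^2\cap L^\infty)}\le M.
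\]
Its elements satisfy $\|\bar n(t)\|_2\le Mt^{-1/4}$ and $\|\bar n(t)\|_4\le Mt^{-3/8}$.

\subsection{The Density Equation}

\begin{prop}\label{p:density}
Suppose that, on $(0,T]$,
\begin{equation}\label{drift}
\sqrt t\,\|u\|_{C^{1/2}}+\sqrt t\,\|\nabla c\|_\infty+t\,\|(\partial_t-\Delta)c\|_\infty\le B.
\end{equation}
Let $n\in C([0,T];L^1)$ be non-negative, bounded away from $t=0$, and solve $\partial_tn-\Delta n+\D(bn)=f(n)$ with $n(0)=n_0$. Then
\begin{equation}\label{nbounds}
n(t)\le CE_t*n_0,\qquad\|n(t)\|_\infty\le Cm(t),\qquad\|\nabla n(t)\|_\infty\le Ct^{-1/2}m(t/4),
\end{equation}
and $n\in\mc K(M_0,T)$. The constants $C$ and $M_0$ depend only on $f$, $R$ and $B$.
\end{prop}

\begin{proof}
Proposition \ref{p:linear} with $V=f(n)/n\le\kappa$ gives $n(t)\lesssim E_{t-s}*n(s)$. Letting $s\to0$ proves the first two bounds.

For the third, we may assume $n_0\ne0$. Fix $t$ and set
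\[
(\tilde n,\tilde c,\tilde u)(\tau,y)=\Big(\frac n{m(t/4)},\,c,\,\sqrt t\,u\Big)(t\tau,\sqrt t\,y),\qquad\tfrac14\le\tau\le1.
\]
Then $\tilde u$ is bounded in $C^{1/2}$. By \eqref{drift}, \eqref{m} and $|f(n)|\le\kappa(1+n^2)n$, the functions
\[
\tilde n,\qquad\nabla\tilde c,\qquad(\partial_\tau-\Delta)\tilde c,\qquad(\partial_\tau-\Delta)\tilde n+\D\big(\tilde n(\tilde u+\nabla\tilde c)\big)
\]
are bounded. Duhamel's formula from $\tau=1/4$ and \eqref{holder} bound $\tilde n$ and $\nabla\tilde c$ in $C^{1/2}$ for $\tau\ge1/2$. The flux $\tilde n(\tilde u+\nabla\tilde c)$ is then bounded in $C^{1/2}$. Duhamel's formula from $\tau=1/2$ and \eqref{holder} now bound $\nabla\tilde n(1)$, as claimed.

It remains to bound $\nabla n$ in $L^1_T(L^2)$. We have $\|n\|_2^2\lesssim t^{-1/2}$ and
\[
\ddt\|n\|_2^2+\|\nabla n\|_2^2\le\big(\|b\|_\infty^2+2\kappa\big)\|n\|_2^2\lesssim t^{-3/2}.
\]
Hence $\int_{t/2}^t\|\nabla n\|_2\ds\lesssim t^{1/4}$, and we sum over dyadic intervals.
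\end{proof}

\subsection{A Decoupled System}

Given $\bar n\in\mc K(M,T)$, we solve the following equations one after the other, with data $(n_0,c_0,u_0)$:
\begin{equation}\label{dec}
\begin{cases}
\partial_tu+(u\cdot\nabla)u+\nabla P=\bar ng,\qquad\D(u)=0\\
\partial_tc-\Delta c=-u\cdot\nabla c-\sigma\bar nc\\
\partial_tn-\Delta n+\D(bn)=f(n).
\end{cases}
\end{equation}
We write $C_M$ for constants which also depend on $M$.

\begin{prop}\label{p:dec}
There is an $M_0=M_0(f,R)$ with the following property. Let $M\ge M_0$, let $T$ be small enough in terms of $f$, $R$ and $M$, and let $\bar n\in\mc K(M,T)$. Then \eqref{dec} has a unique solution in the class of Definition \ref{d:sol}. Its density $n=:\mc T(\bar n)$ lies in $\mc K(M,T)$ and satisfies \eqref{nbounds}. Moreover,
\begin{gather}
\|u\|_{L^2\cap C^{1/2}}+\|\omega\|_{L^2\cap L^\infty}\le C_M,\qquad\|c\|_2+t^{1/4}\|c\|_\infty+t^{1/2}\|\nabla c\|_{L^2\cap L^\infty}\le C,\label{ucbounds}\\
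\|n(t)-n_0\|_1\le\eta(t),\label{modulus}
\end{gather}
where $\eta$ is non-decreasing and $\eta(0^+)=0$. The same $\eta$ serves for all $\bar n$, and for all data of norm at most $R$ with $(n_0,c_0)$ in a given compact subset of $L^1\times L^2$.
\end{prop}

\begin{proof}
\textbf{STEP 1: Velocity and concentration.} Proposition \ref{p:Yud} and $W^{1,4}\subset C^{1/2}$ give $u$ and its bounds. For $c$, we work in $C([0,T];L^2)$ with the norm
\[
[c]=\sup_{0<t\le T}\big(\|c\|_2+t^{1/2}\|\nabla c\|_{L^2\cap L^\infty}\big).
\]
We have $[e^{t\Delta}c_0]\le C$ and
\begin{equation}\label{GN}
\|c\|_\infty\lesssim\|c\|_2^{1/2}\|\nabla c\|_\infty^{1/2}\le t^{-1/4}[c].
\end{equation}
The right-hand side $F$ of the $c$ equation thus obeys $\|F\|_2\le C_Mt^{-1/2}[c]$ and $\|F\|_\infty\le C_Mt^{-3/4}[c]$, and its Duhamel integral has norm at most $C_MT^{1/4}[c]$. For small $T$, a contraction argument gives a solution satisfying \eqref{ucbounds}, and also
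\begin{equation}\label{bsmall}
\|b(t)\|_2\le\|\nabla e^{t\Delta}c_0\|_2+C_M.
\end{equation}
Since $u$ is bounded and $\bar n\in L^1_T(L^\infty)$, energy estimates show that $c\ge0$ and that $c$ is unique in $C([0,T];L^2)$. After decreasing $T$, condition \eqref{drift} holds with a $B$ that depends on $R$ but not on $M$. We take $M_0$ from Proposition \ref{p:density} with this $B$.

\step{STEP 2: Approximate densities.} For $0<\epsilon<T$, let $n^\epsilon=e^{t\Delta}n_0$ on $[0,\epsilon]$, and let $n^\epsilon$ solve the last equation of \eqref{dec} for $t\ge\epsilon$. This is a semilinear problem with bounded drift and a datum in $L^1\cap L^\infty$. Proposition \ref{p:linear} gives $0\le n^\epsilon\le CE_t*n_0$ uniformly in $\epsilon$, so $n^\epsilon$ exists up to time $T$.

For $N\ge1$, split $n_0=\min(n_0,N)+(n_0-N)_+$ and put $\rho_N=\|(n_0-N)_+\|_1$. Then $n^\epsilon\le n'+n''$, where $\|n'\|_\infty\lesssim N$, $\|n'\|_2\lesssim\sqrt N$ and $\|n''\|_1\lesssim\rho_N$. At time $s$, this yields
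\[
\|bn^\epsilon\|_1\lesssim\sqrt N\,\|b\|_2+s^{-1/2}\rho_N,\qquad\|f(n^\epsilon)\|_1\lesssim Ns^{-1/2}+m(s)^2\rho_N.
\]
By Duhamel's formula, \eqref{m} and \eqref{bsmall},
\[
\|n^\epsilon(t)-n_0\|_1\le\|e^{t\Delta}n_0-n_0\|_1+C_M\Big(\rho_N+N\sqrt t+\sqrt N\sup_{s\le t}\sqrt s\,\|\nabla e^{s\Delta}c_0\|_2\Big).
\]
Uniformly on compact subsets of $L^1\times L^2$, we have $\rho_N\to0$ as $N\to\infty$, and the other terms tend to $0$ with $t$ for fixed $N$. So $n^\epsilon$ satisfies \eqref{modulus} uniformly in $\epsilon$.

\step{STEP 3: Convergence.} If $\epsilon,\epsilon'<s$, the difference $n^\epsilon-n^{\epsilon'}$ solves \eqref{lin} on $[s,T]$ with a potential $V\le\kappa$, because $f'\le\kappa$. Proposition \ref{p:linear} gives $\|n^\epsilon-n^{\epsilon'}\|_{L^\infty_T(L^1)}\lesssim\eta(s)$. Hence $n^\epsilon$ converges in $C([0,T];L^1)$ to a solution $n$ satisfying \eqref{modulus}. The same argument proves uniqueness, and Proposition \ref{p:density} gives the remaining claims.
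\end{proof}

\section{Stability of Solutions}\label{s:stab}

The next statement will give existence, uniqueness and continuity at once. Consider two families of solutions of \eqref{dec} given by Proposition \ref{p:dec}, labelled $1$ and $2$, and indexed by $j$. We assume that the data of family $2$ equal $(n_0,c_0,u_0)$, and that those of family $1$ converge to $(n_0,c_0,u_0)$ in $L^1\times L^2\times L^2$ as $j\to\infty$. The index may also be a pair of integers, both tending to infinity. We omit it, write $\delta n=n_1-n_2$ and so on, and define the bounded functions
\[
X(t)=\sup_{0<s\le t}\limsup_j\|\delta u(s)\|_2,\qquad Y(t)=\sup_{0<s\le t}s^{1/4}\limsup_j\|\delta n(s)\|_2.
\]
We define $\bar Y$ like $Y$, with $\delta\bar n$ in place of $\delta n$. Constants may now depend on $M$.

\begin{prop}\label{p:stab}
Let $T$ be small enough in terms of $f$, $R$ and $M$. If $\bar Y\le Y$ on $(0,T]$, then for every $t\in(0,T]$,
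\[
\|\delta n(t)\|_{L^1\cap L^2}+\|\delta c(t)\|_{H^1}+\|\delta u(t)\|_2\longrightarrow0.
\]
\end{prop}

\begin{proof}
By \eqref{nbounds} and \eqref{ucbounds}, all the integrands below have integrable majorants independent of $j$. We may therefore take upper limits under the integral sign.

\step{STEP 1: $\delta c$ estimate.} We have
\[
(\partial_t-\Delta)\delta c=-u_1\cdot\nabla\delta c-\sigma\bar n_1\delta c-\delta u\cdot\nabla c_2-\sigma c_2\delta\bar n.
\]
Using \eqref{ucbounds} and $\|\bar n_1\delta c\|_2\le\|\bar n_1\|_4\|\delta c\|_4$, we bound the $L^2$ norm of the right-hand side at time $s$ by
\[
Cs^{-3/8}\|\delta c\|_{H^1}+Cs^{-1/2}\big(\|\delta u\|_2+s^{1/4}\|\delta\bar n\|_2\big).
\]
So $\zeta(t)=\limsup_j\|\delta c(t)\|_{H^1}$ satisfies
\[
\zeta(t)\lesssim X(t)+\bar Y(t)+\int_0^t(t-s)^{-1/2}s^{-3/8}\zeta(s)\ds.
\]
We know that $\zeta\lesssim t^{-1/2}$. Each substitution in the integral gains a factor $t^{1/8}$, so $\zeta$ is bounded. For small $T$ we can then absorb the integral, and we get $\zeta\lesssim X+\bar Y$.

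\step{STEP 2: $\delta n$ estimate.} We have
\[
(\partial_t-\Delta)\delta n+\D(b_1\delta n)=V\delta n-\D(n_2\delta b),\qquad V=\int_0^1f'(n_2+\tau\delta n)\,{\rm d}\tau,
\]
and $-C/t\le V\le\kappa$ by \eqref{F}. For $0<\epsilon<t$, Proposition \ref{p:linear} gives
\[
\|\delta n(t)\|_2\lesssim\frac{\|\delta n(\epsilon)\|_1}{\sqrt{t-\epsilon}}+\int_\epsilon^t\big((t-s)^{-1/2}+s^{-1/2}\big)m(s)\|\delta b(s)\|_2\ds.
\]
By \eqref{modulus}, $\limsup_j\|\delta n(\epsilon)\|_1\le2\eta(\epsilon)$. By \eqref{m}, the factor in front of $\|\delta b\|_2$ has a bounded integral over $(0,t)$. We take the upper limit in $j$, let $\epsilon\to0$ and use Step 1. The result is
\[
Y\le CT^{1/4}(X+\bar Y).
\]
Since $\bar Y\le Y$, this gives $\bar Y\le Y\le X$ for small $T$.

\step{STEP 3: Yudovich's argument.} For $k\ge2$ we have $\|\nabla u_2\|_k\le Ck$, and $\delta u$ is bounded. The energy estimate for $\delta u$ gives, as in \cite{Yud},
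\[
\frac12\ddt\|\delta u\|_2^2\le Ck\|\delta u\|_2^{2-2/k}+\|\delta\bar n\|_2\|\delta u\|_2.
\]
Choose $k=2\log(e+1/\|\delta u\|_2)$ and set $\Lambda(x)=x\log(e+1/x)$, an increasing function. Then $\ddt\|\delta u\|_2\lesssim\Lambda(\|\delta u\|_2)+\|\delta\bar n\|_2$. With Step 2, we obtain
\[
X(t)\lesssim\int_0^ts^{-1/4}\Lambda\big(X(s)\big)\ds.
\]
Osgood's lemma gives $X=0$, and so $Y=\zeta=0$. Finally, the first bound in \eqref{nbounds} shows that the densities at time $t$ have uniformly small $L^1$ tails. Hence $\delta n(t)\to0$ in $L^1$ too.
\end{proof}

\section{Existence, Uniqueness and Flow Map Continuity}\label{s:exist}

\begin{prop}\label{p:local}
Let $\sigma=\pm1$ and let $f$ satisfy \eqref{F}. Data of norm at most $R$ in $\mc X$ give rise to a unique maximal solution on $[0,T^*)$. There is a $t_0=t_0(f,R)\in(0,1]$ such that $T^*>t_0$, the conclusions of Proposition \ref{p:dec} hold on $(0,t_0]$ with $\bar n=n$ and $M=M_0$, and $\mc B(t_0)\le C(f,R)$. The solution is regular on $[s,T^*)$ for every $s>0$. If $T^*<\infty$, then $\mc B$ is unbounded on $[t_0,T^*)$.
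\end{prop}

\begin{proof}
\textbf{STEP 1: Existence.} Take $M=M_0$, and let $t_0$ be a time for which Propositions \ref{p:dec} and \ref{p:stab} hold. Set $n^0=0$ and $n^{j+1}=\mc T(n^j)$. Apply Proposition \ref{p:stab} to $\bar n_1=n^i$ and $\bar n_2=n^j$, with $i,j\to\infty$. Here $\bar Y=Y$, so $n^j(t)$ is a Cauchy sequence in $L^1\cap L^2$ for each $t$. Its limit $n$ lies in $\mc K(M,t_0)$ by lower semicontinuity. Apply the proposition again, to $\bar n_1=n^j$ and $\bar n_2=n$. Now $\bar Y=0$, and we find $\mc T(n)=n$. This gives a solution of \eqref{EC}, and \eqref{nbounds} and \eqref{ucbounds} bound $\mc B(t_0)$.

\step{STEP 2: Uniqueness.} By \eqref{class} and the first inequality in \eqref{GN}, any solution satisfies \eqref{drift} for some $B$. By Proposition \ref{p:density}, the densities of two solutions with the same data lie in a common $\mc K(M,T)$. For small $T$ they are fixed points of $\mc T$. Proposition \ref{p:stab}, applied to constant families, shows that the solutions agree for a short time.

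At positive times, $n(t)\in L^1\cap L^\infty\subset\dot B^{-1}_{\infty,1}$ and $c(t)\in L^2\cap L^\infty\subset\dot B^0_{\infty,\infty}$. So a solution stays in $\mc X$, with locally bounded norm, and the argument can be restarted at any time. With continuity in time, this proves uniqueness and defines the maximal solution.

\step{STEP 3: Regularity and continuation.} Restarting at positive times, we see that $\mc B$ is locally bounded on $(0,T^*)$. The energy estimate in the proof of Proposition \ref{p:density} gives $\nabla n\in L^2_{\rm loc}(L^2)$ there. Maximal $L^2$ regularity, applied first to $c$ and then to $(\partial_t-\Delta)n=-b\cdot\nabla n-n\Delta c+f(n)$, shows that the solution is regular after any positive time. Finally $\|(n,c,u)(t)\|_{\mc X}\lesssim\mc B(t)$. If $T^*<\infty$ and $\mc B$ were bounded, Step 1 would extend the solution beyond $T^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
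In cases (c) and (d), the maximum principle gives $\|c(t_0)\|_\infty\le A$. For any finite $T>t_0$, Theorem \ref{t:apriori} therefore applies on $[t_0,\min(T,T^*))$. It bounds $\mc B$ and $\|\nabla n\|_{L^2(L^2)}$ there, in terms of $f$, $T$, $R$ and $A$. Hence $T^*=\infty$. Together with the bounds on $(0,t_0]$, this proves (i) and (ii).

For (iii), Proposition \ref{p:stab} with $\bar n_1=n_1$ and $\bar n_2=n_2$ gives convergence for $t\le t_0$. On $[t_0,T]$ all the solutions are uniformly bounded in $\mc X$. We can thus repeat the argument on finitely many intervals of a fixed length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}]
(i) Suppose $T^*<\infty$. If $u$ were bounded in $L^\gamma$ on $[t_0,T^*)$, Proposition \ref{p:final} would bound $\mc B$, contradicting Proposition \ref{p:local}. Next, case (d) of Theorem \ref{t:main}, applied from time $t$, shows that $\|c(t)\|_\infty\ge\sqrt2\,\pi$ for all $0<t<T^*$. But $nc\ge0$, so Proposition \ref{p:Nash} gives $\|c(t)\|_\infty\le Ct^{-1/2}\|c_0\|_2$ with an absolute constant. This bounds $T^*$.

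(ii) Suppose $T^*<\infty$, so that $T^*\le C_0R^2$. Let $U(t)=\|u(t)\|_2+\|\omega(t)\|_2$, and let $[t_0,T')\subset[t_0,T^*)$ be the largest interval on which $U\le U(t_0)+1$. On this interval $\|u\|_4\le C(f,R)$, so \eqref{linearL2} holds there with a constant $C(f,R)$. By \eqref{nbounds}, $\|n(t_0)\|_2\le C(f,R)\|n_0\|_1$. Therefore
\[
\int_{t_0}^{T'}\big(\|n\|_2+\|\nabla n\|_2\big)\dt\le C(f,R)\,\delta\le\frac12
\]
if $\delta$ is small. By Proposition \ref{p:Yud}, the increase of $U$ is at most the time integral of $\|n\|_2+\|\nabla n\|_2$. This forces $T'=T^*$. Then $u$ is bounded in $L^4$, which contradicts (i).
\end{proof}

\appendix
\section{Appendix: Some Results on Parabolic and Euler Equations}

\subsection{Classical Results}

For $1\le k\le\infty$, the heat semigroup on $\R^2$ satisfies
\begin{gather}
\|\nabla e^{t\Delta}h\|_k\lesssim t^{-1/2}\|h\|_k,\qquad\|\nabla e^{t\Delta}h\|_\infty\lesssim t^{-1/2-1/k}\|h\|_k,\label{heat}\\
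\|\nabla e^{t\Delta}h\|_{C^{1/2}}\lesssim t^{-3/4}\|h\|_\infty,\qquad\|\nabla^2e^{t\Delta}h\|_\infty\lesssim t^{-3/4}\|h\|_{C^{1/2}}\qquad(t\le1).\label{holder}
\end{gather}
We also use the following facts.
\begin{itemize}
\item \emph{Maximal regularity} \cite[Chapter VII]{Lieb}. If $1<k<\infty$ and $w(0)=0$, the $L^k_T(L^k)$ norms of $\partial_tw$ and $\nabla^2w$ are controlled by that of $(\partial_t-\Delta)w$.
\item \emph{Singular Gr\"onwall lemma} \cite[Section 7.1]{Henry}. Let $0\le\alpha,\alpha'<1$. If $y\ge0$ is integrable and $y(t)\le Kt^{-\alpha'}+K'\int_0^t(t-s)^{-\alpha}y(s)\ds$ on $(0,T)$, then $y(t)\le CKt^{-\alpha'}$ with $C=C(K',T,\alpha,\alpha')$.
\item \emph{Osgood's lemma} \cite[Lemma 3.4]{BCD}. If $y\ge0$ is bounded, $w\ge0$ is integrable and $y(t)\le\int_0^tw\,y\log(e+1/y)\ds$, then $y=0$.
\end{itemize}

\begin{prop}[Yudovich \cite{Yud}; see also Chapter 4 of \cite{Lions}]\label{p:Yud}
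Let $u_0\in L^2$ be divergence free with $\omega_0\in L^2\cap L^\infty$, and let $F\in L^1_T(L^2)$ with $\curl F\in L^1_T(L^2\cap L^\infty)$. The Euler equations with force $F$ have a unique solution $u\in C([0,T];L^2)$ with $\omega\in L^\infty_T(L^2\cap L^\infty)$. It has a measure preserving flow $\Psi_t$, and
\[
\omega(t)\circ\Psi_t=\omega_0+\int_0^t\curl F(s)\circ\Psi_s\ds,\qquad\|u(t)\|_2\le\|u_0\|_2+\int_0^t\|F\|_2\ds.
\]
Moreover $\|\nabla u\|_k\le Ck\|\omega\|_k$ for $2\le k<\infty$.
\end{prop}

\begin{prop}[Nash \cite{Nash}; see also \cite{CL}]\label{p:Nash}
Let $u$ be bounded and divergence free. The propagator of $\partial_t+u\cdot\nabla-\Delta$ from time $s$ to time $t$ preserves positivity and is a contraction on $L^\infty$. For $1\le k\le\infty$, it maps $L^k$ to $L^\infty$ with norm at most $C(t-s)^{-1/k}$, where $C$ does not depend on $u$.
\end{prop}

\subsection{Drifts of Critical Size}

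Let $T\le1$, and let $b$ and $V$ be bounded on $[s,T]\times\R^2$ for every $s>0$. For $0<s<t\le T$, we denote by $S(t,s)$ the propagator of
\begin{equation}\label{lin}
\partial_t\rho-\Delta\rho+\D(b\rho)=V\rho.
\end{equation}
It is defined on each $L^k$ by Duhamel's formula, and it preserves positivity.

\begin{prop}\label{p:linear}
If $|b|\le Bt^{-1/2}$ and $V\le\kappa$, then
\[
|S(t,s)h|\le CE_{t-s}*|h|.
\]
If in addition $V\ge-B/t$, then
\[
\|S(t,s)\D H\|_2\le C\big((t-s)^{-1/2}+s^{-1/2}\big)\|H\|_2.
\]
The constant depends only on $B$ and $\kappa$.
\end{prop}

\begin{proof}
It is enough to consider $0\le h\in L^1\cap L^\infty$. Let $\rho(\tau)=S(\tau,s)h$, $\theta=t-s$, $x\in\R^2$ and
\[
w(y)=\exp\Big(-\sqrt{1+|x-y|^2/\theta}\Big).
\]
We have $|\nabla w|\le\theta^{-1/2}w$ and $|\Delta w|\le C\theta^{-1}w$. Hence
\[
\frac{\rm d}{{\rm d}\tau}\int\rho w\le\Big(\frac C\theta+\frac B{\sqrt{\theta(\tau-s)}}+\kappa\Big)\int\rho w.
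\]
The integral of the bracket over $(s,t)$ is at most $C+2B+\kappa$. So $\int\rho(\tau)w\lesssim\int hw$ for $s\le\tau\le t$.

On the cylinder $\mc Q=(t-\theta/2,t)\times\{|y-x|<\sqrt\theta\}$ we have $\sqrt\theta\,|b|\le\sqrt2B$, and $\rho\ge0$ satisfies $\partial_t\rho-\Delta\rho+\D(b\rho)\le\kappa\rho$. After rescaling to a unit cylinder, the coefficients are bounded in terms of $B$ and $\kappa$. Moser's local maximum principle \cite[Chapter VI]{Lieb} then bounds $\rho(t,x)$ by a multiple of the mean of $\rho$ over $\mc Q$. Thus
\[
\rho(t,x)\lesssim\theta^{-2}\iint_{\mc Q}\rho\lesssim\theta^{-1}\int hw\le(E_\theta*h)(x).
\]

For the second bound, let $\rho(t)=S(t,s)\D H$ with $H$ smooth. For $s<t\le2s$, Duhamel's formula gives
\[
\|\rho(t)\|_2\lesssim(t-s)^{-1/2}\|H\|_2+s^{-1/2}\int_s^t(t-\tau)^{-1/2}\|\rho(\tau)\|_2\,{\rm d}\tau.
\]
Rescale time by $s$ and apply the singular Gr\"onwall lemma. This gives $\|\rho(t)\|_2\lesssim(t-s)^{-1/2}\|H\|_2$. For $t>2s$, write $S(t,s)=S(t,2s)S(2s,s)$, and note that $S(t,2s)$ is bounded on $L^2$ by the first part.
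\end{proof}

\end{document}
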